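\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\pee}{\mathbb P}
\newcommand{\loc}{\mathcal L}
\newcommand{\tu}{\overline{\theta}}
\newcommand{\tl}{\underline{\theta}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{{\bf Two-sided comparison inequalities for the symmetric inclusion process}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
Abstract: The comparison inequality of Giardin\`a, Redig and Vafayi bounds
the symmetric inclusion process $SIP(m)$ from below by independent random
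walkers. We prove {\em matching upper bounds} on arbitrary graphs. For $n$
particles and product test functions, the SIP lies between the power means of
orders $1$ and $1+n/m$ of the independent system, and both orders are optimal
for even $n$. For the process started from a local stationary measure we
obtain a two-sided inequality with no dependence on the number of particles.
For integer $m$ both of its sides are attained in equilibrium. This gives
{\em concentration inequalities} at all times and in the non-equilibrium
steady state. For integer $m$ we also bound the variance of an arbitrary
function, with the equilibrium constant if $m\geq2$. Finally, we show that for
every $m>0$ the analogue of Andjel's inequality is false, so the SIP does not
preserve positive association.
\end{quote}

\section{Introduction}
Liggett's inequality (\cite{ligg}, Chapter VIII, Proposition 1.7) bounds
expectations of positive definite functions of symmetric exclusion particles
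from above by the same expectations for independent walkers. It was
strengthened by Andjel \cite{andjel} and by Borcea, Br\"and\'en and Liggett
\cite{bbl}, who proved that the symmetric exclusion process (SEP) started from
a product measure stays strongly Rayleigh, and hence negatively associated.
Concentration and functional inequalities for the law at time $t$ follow
\cite{pp,hs}.

For the symmetric inclusion process (SIP), Giardin\`a, Redig and Vafayi
(\cite{grv}, Theorem 1) proved the inequality in the opposite direction. If
$T_n(t)$ and $U_n(t)$ are the semigroups of $n$ inclusion particles and of $n$
independent walkers, then
\begin{equation}\label{grv}
U_n(t)f\leq T_n(t)f
\end{equation}
for symmetric positive definite $f$. Floreani, Redig and Sau \cite{frs}
extended the resulting correlation inequalities to disordered graphs with
reservoirs, and strengthened them to monotonicity in time.

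These results bound the moments of the SIP from below, whereas the control of
fluctuations requires bounds from above. Upper bounds on correlations of fixed
order have been derived for particular geometries, see e.g.\ \cite{dps,az}. On
general graphs, Kim and Sau \cite{ks} compared the spectral gaps of the SIP
and of the random walk. To our knowledge no reverse of \eqref{grv} is known,
and it has not been decided whether the SIP obeys an analogue of Andjel's
inequality.

In this paper we first turn \eqref{grv} into a two-sided inequality: for
$f=\lambda^{\otimes n}\geq0$,
\[
U_n(t)f\ \leq\ T_n(t)f\ \leq\ \big(U_n(t)f^{\,1+n/m}\big)^{1/(1+n/m)}
\]
(Theorem \ref{npart}). The exponent has to grow with $n$. This dependence
disappears when the initial configuration is drawn from a local stationary
measure. We show that the ratio between the generating functions of the SIP
and of independent walkers then lies between its two equilibrium values, taken
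at the smallest and at the largest initial density (Theorem \ref{main}).
Consequently, centered exponential moments out of equilibrium are dominated by
those of an equilibrium product measure (Corollary \ref{conc}). We also enclose
the law at time $t$ between two explicit product measures in Laplace transform
order (Theorem \ref{laplace}).

We then go beyond product test functions. The law at time $t$ and the
non-equilibrium steady state satisfy a Poincar\'e inequality whose constant
depends neither on the graph nor on time (Theorem \ref{poinc} and Proposition
\ref{ness}). For functional inequalities in a different class of steady states,
those of oscillator chains, see \cite{men,lu}. These bounds cannot come from a
theory parallel to \cite{bbl}, because the SIP started from a local stationary
measure need not be positively associated (Theorem \ref{counter}).

Theorems \ref{npart} and \ref{counter} hold for all real $m>0$. Theorem
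\ref{main} and Corollary \ref{conc} are sharp for integer $m$, and for other
$m$ we prove them with the loss of a factor $1+1/m$ in the exponent. Theorems
\ref{laplace} and \ref{poinc} are proved for integer $m$ only.

The interpolation between two semigroups that we use is Liggett's, and in
Section 6 it takes the form introduced by Bakry and \'Emery \cite{be}. The
dualities, the $SU(1,1)$ symmetry behind Lemma \ref{sym}, and the
representation by Brownian momenta come from \cite{gkr,gkrv}. The new
ingredients are the estimates that close the interpolations, Lemmas
\ref{elem}, \ref{gauss} and \ref{pair}.

Section 2 fixes the notation and Section 3 treats $n$ particles. Section 4
collects what we need about duality and Gaussian vectors. Exponential moments
are compared in Section 5 and variances in Section 6. The counterexample is in
Section 7, and reservoirs are added in Section 8.

\section{Definition}
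Let $S$ be a finite or countable set. Let $c(x,y)=c(y,x)\geq0$ satisfy
$c(x,x)=0$ and $\sup_x\sum_yc(x,y)<\infty$, and let $\alpha_x>0$ be site
weights, constant if $S$ is infinite. The SIP has generator
\begin{equation}\label{gen}
Lf(\eta)=\sum_{x,y\in S}c(x,y)\,\eta_x(\alpha_y+\eta_y)
\big(f(\eta-\delta_x+\delta_y)-f(\eta)\big).
\end{equation}
The $SIP(m)$ of \cite{grv} is the case where $\alpha_x=m/2$ and $c/4$ is a
transition probability. Varying weights will be needed to model reservoirs. A
single particle has generator
\[
Ag(x)=\sum_yc(x,y)\alpha_y\big(g(y)-g(x)\big),
\]
and its semigroup $P_t$ is self-adjoint for the weights $\alpha$.

In general we put $m=2\min_x\alpha_x$, and we speak of the {\em integer case}
if $2\alpha_x\in\N$ for all $x$. Two constants will appear:
\[
\kappa=\begin{cases}1&\text{in the integer case,}\\ 1+1/m&\text{otherwise,}\end{cases}
\qquad\qquad
\gamma=\begin{cases}1/2&\text{if }m\geq2,\\ 1&\text{if }m=1.\end{cases}
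\]
The second is used only in the integer case. Sums $\sum_{\{x,y\}}$ run over
unordered pairs of distinct sites. We write $z^\xi=\prod_xz_x^{\xi_x}$ and
$(\alpha)_\xi=\prod_x\Gamma(\alpha_x+\xi_x)/\Gamma(\alpha_x)$.

\section{Comparison of the SIP with independent random walks}
\subsection{The finite system}
Following \cite{grv}, we treat inclusion and exclusion together. For $a>0$
and $b\geq-a/n$, consider the Markov generator on $S^n$
\[
\loc^{a,b}_nf(\mathbf x)=\sum_{i=1}^n\sum_{y\in S}c(x_i,y)
\Big(a+b\sum_{j=1}^nI(x_j=y)\Big)\big(f(\mathbf x^{i,y})-f(\mathbf x)\big),
\]
where $\mathbf x^{i,y}$ is $\mathbf x$ with $x_i$ replaced by $y$. Its
semigroup is $T^{a,b}_n(t)$, and $U_n^a(t)=T_n^{a,0}(t)$ describes independent
walkers. The $SIP(m)$ corresponds to $(a,b)=(m/2,1)$, and exclusion with at
most $N$ particles per site to $(a,b)=(N,-1)$.

\subsection{Two-sided comparison inequality}
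\begin{theorem}\label{npart}
Let $\lambda:S\to[0,\infty)$ be bounded, let
$f(\mathbf x)=\prod_{i=1}^n\lambda(x_i)$, and put $q=1+nb/(2a)$. If $b>0$, then
for all $t\geq0$
\begin{equation}\label{two}
U^a_n(t)f\ \leq\ T^{a,b}_n(t)f\ \leq\ \big(U^a_n(t)f^q\big)^{1/q}.
\end{equation}
If $-a/n\leq b<0$, both inequalities are reversed. For even $n$, neither of the
exponents $1$ and $q$ can be moved towards the other, already when $|S|=2$.
\end{theorem}

The left inequality is a case of \eqref{grv}. For the right one we need the
function
\[
B_p(r)=\int_1^r(r-v)v^{p-2}\,dv\geq0,\qquad r>0,
\]
which satisfies $(p-1)B_p(r)=(r^p-1)/p-(r-1)$.

\begin{lemma}\label{elem}
For $p\geq1/2$, $r>0$ and $i,j\geq0$,
\[
(i+j)\big(iB_p(r)+jB_p(1/r)\big)\geq 2ij\,(r-1)^2/r .
\]
\end{lemma}
\begin{proof}
By symmetry we may take $r=e^w$ with $w>0$. The substitution $v=e^{\pm y}$ gives
\[
B_p(r^{\pm1})=e^{\pm w/2}\int_0^we^{\pm(p-1/2)y}\;2\sinh\frac{w-y}2\,dy .
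\]
The measure $2\sinh\frac{w-y}{2}\,dy$ on $[0,w]$ has mass $8\sinh^2(w/4)$. Let
$\bar y$ be its barycenter and put $\delta=(p-\frac12)\bar y/2\geq0$. By
Jensen's inequality,
\[
\sqrt{B_p(r)}+\sqrt{B_p(1/r)}\geq4\sqrt2\,\sinh\tfrac w4\,\cosh\big(\tfrac w4+\delta\big)
\geq2\sqrt2\,\sinh\tfrac w2=\sqrt2\,\frac{r-1}{\sqrt r}.
\]
The claim follows because $(i+j)(iB+jB')\geq ij(\sqrt B+\sqrt{B'})^2$ for
$B,B'\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{npart}]
By approximation we may assume $\inf\lambda>0$. For $p>0$ put
$\phi_t=(U_1^a(t)\lambda^p)^{1/p}$, so that
$\Phi_t:=(U_n^a(t)f^p)^{1/p}=\phi_t^{\otimes n}$. Fix $\mathbf x$, let $\xi$ be
its occupation numbers, and write $r_{uv}=\phi_t(v)/\phi_t(u)$. Then
\begin{align*}
\frac{\partial_t\Phi_t}{\Phi_t}&=\sum_{u,v}c(u,v)\,a\,\xi_u\frac{r_{uv}^p-1}p,\\
\frac{\loc_n^{a,b}\Phi_t}{\Phi_t}&=\sum_{u,v}c(u,v)\,\xi_u(a+b\xi_v)(r_{uv}-1).
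\end{align*}
Therefore $(\partial_t-\loc_n^{a,b})\Phi_t=\Phi_t\sum_{\{u,v\}}c(u,v)\,e_{uv}$,
where, with $r=r_{uv}$,
\begin{equation}\label{edge}
e_{uv}=a(p-1)\big(\xi_uB_p(r)+\xi_vB_p(1/r)\big)-b\,\xi_u\xi_v\frac{(r-1)^2}r .
\end{equation}
For $p=1$, $e_{uv}$ has the sign of $-b$. For $p=q$ we have $a(p-1)=nb/2$ and
$p\geq1/2$. Since $\xi_u+\xi_v\leq n$, Lemma \ref{elem} shows that $e_{uv}$ then
has the sign of $b$. All four inequalities now follow from
\[
\Phi_t-T_n^{a,b}(t)f=\int_0^tT_n^{a,b}(t-\tau)\,(\partial_\tau-\loc_n^{a,b})\Phi_\tau\,d\tau .
\]

For optimality take $S=\{u,v\}$. The derivative of $\Phi_t-T_n^{a,b}(t)f$ at
$t=0$ is a positive multiple of \eqref{edge}. If $\xi_u=n$, it has the sign of
$p-1$. If $\xi_u=\xi_v=n/2$, then as $r\to1$ the expression \eqref{edge} equals
$\frac{an}2(p-q+o(1))(r-1)^2$.
\end{proof}

\begin{remark}
The right inequality in \eqref{two} cannot hold for all nonnegative positive
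definite $f$, whatever the exponent. For $f=1+\epsilon\,\lambda\otimes\lambda$
the power mean equals $U_2^a(t)f+O(\epsilon^2)$, while
$T_2^{a,b}(t)f-U_2^a(t)f$ is in general of order $\epsilon$.
\end{remark}

\section{Local stationary measures and duality}
In Sections 4--6 the set $S$ is finite.

\subsection{Generating functions}
A profile is a function $\theta:S\to[0,\infty)$. Its minimum and maximum are
denoted $\tl$ and $\tu$, and we assume $\tu>0$. The local stationary measure
$\nu_\theta$ is the product of negative binomial distributions determined by
\[
\int\prod_x(1+s_x)^{\eta_x}\,\nu_\theta(d\eta)=\prod_x(1-s_x\theta_x)^{-\alpha_x}.
\]
It is stationary when $\theta$ is constant. We denote by $\eta_t$ the SIP
started from $\nu_\theta$. We denote by $z_t$ the Brownian energy process
(BEP), with generator
\[
\sum_{\{x,y\}}c(x,y)\Big(z_xz_y(\partial_x-\partial_y)^2
+(\alpha_xz_y-\alpha_yz_x)(\partial_x-\partial_y)\Big),
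\]
started from independent Gamma variables of shape $\alpha_x$ and scale $\theta_x$.

The SIP is dual to itself with duality function
\[
D(\xi,\eta)=\frac1{(\alpha)_\xi}\prod_x\eta_x(\eta_x-1)\cdots(\eta_x-\xi_x+1),
\]
and it is dual to the BEP with duality function $z^\xi/(\alpha)_\xi$. Both facts
are direct computations on the generators, see \cite{gkrv,frs,ks}. Hence
\begin{equation}\label{dual}
\E D(\xi,\eta_t)=\frac{\E z_t^\xi}{(\alpha)_\xi}=\E_\xi\,\theta^{\xi_t}\leq\tu^{\,|\xi|},
\end{equation}
where $\xi_t$ is the SIP started from $\xi$. These moments determine the laws.
So $\eta_t$ is distributed as a vector of conditionally independent Poisson
variables with means $z_t$. This is the Poisson intertwining of \cite{grt}.

The total energy $\sum_xz_t(x)$ is conserved, so
\[
G_t(s,\theta)=\E\,e^{s\cdot z_t}
\]
is finite and analytic on $\mathcal D=(-\infty,1/\tu)^S$. If moreover
$s\geq-1$, it equals $\E\prod_x(1+s_x)^{\eta_t(x)}$. We write
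$\langle F\rangle_{t,s}=\E[F(z_t)e^{s\cdot z_t}]/G_t(s,\theta)$ for the tilted
expectation. Applying the BEP generator to $e^{h\cdot z}$ gives, for every
$C^1$ path $\tau\mapsto h_\tau\in\mathcal D$,
\begin{multline}\label{interp}
\frac d{d\tau}\log G_\tau(h_\tau,\theta)
=\sum_{\{x,y\}}c(x,y)\big(h_\tau(x)-h_\tau(y)\big)^2\langle z_xz_y\rangle_{\tau,h_\tau}\\
+\sum_x(Ah_\tau+\dot h_\tau)(x)\,\langle z_x\rangle_{\tau,h_\tau}.
\end{multline}
Differentiation under the expectation is justified by the conservation law.

\begin{lemma}\label{sym}
For $s\in\mathcal D$, with operations taken site by site,
\begin{align}
G_t(s,\theta)&=G_0(s,\tl)\;G_t\Big(\frac s{1-\tl s},\,\theta-\tl\Big),\label{shift}\\
G_t(s,\theta)&=G_0(s,\tu)\;G_t\Big(\frac{-s}{1-\tu s},\,\tu-\theta\Big).\label{refl}
\end{align}
Moreover, $G_t(-\sigma,\theta)=G_t(-\theta,\sigma)$ for any two profiles
$\sigma$ and $\theta$.
\end{lemma}
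\begin{proof}
On polynomials in $\vartheta\in\R^S$ consider the operator
\[
\mathcal H=\sum_{\{x,y\}}c(x,y)(\vartheta_x-\vartheta_y)^2\partial_x\partial_y
+\sum_xA\vartheta(x)\,\partial_x .
\]
It preserves degrees, and $\mathcal H\vartheta^\xi$ equals $L$ applied to
$\xi\mapsto\vartheta^\xi$. Thus
$\E_\xi\vartheta^{\xi_t}=e^{t\mathcal H}\vartheta^\xi$. By \eqref{dual}, the
Taylor series of $G_t(\cdot,\theta)$ at $s=0$ is obtained by applying
$e^{t\mathcal H}$ to each coefficient of
$\prod_x(1-s_x\vartheta_x)^{-\alpha_x}$ and setting $\vartheta=\theta$.

For a constant $v$, the operator $\mathcal H$ is invariant under the
substitutions $\vartheta=v\pm\vartheta'$, and
\[
1-s(v\pm\vartheta')=(1-vs)\Big(1-\frac{\pm s}{1-vs}\,\vartheta'\Big).
\]
This proves \eqref{shift} and \eqref{refl} near $s=0$. Both sides are analytic
on $\mathcal D$, so the identities hold throughout.

For the last claim, let $p_t(\xi,\zeta)$ be the transition probabilities of the
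SIP. For small $r$,
\[
G_t(r\sigma,\theta)=\sum_{\xi,\zeta}r^{|\xi|}\,\frac{(\alpha)_\xi}{\xi!}\,
p_t(\xi,\zeta)\,\sigma^\xi\theta^\zeta .
\]
The SIP conserves $|\xi|$ and is reversible for the weights
$(\alpha)_\xi/\xi!$, so this is symmetric in $(\sigma,\theta)$. Continue
analytically to $r=-1$.
\end{proof}

\subsection{The integer case}\label{integer}
Attach to each site $x$ a set $I_x$ of $2\alpha_x$ indices. For
$Z\in\R^{\bigcup_xI_x}$ put $z_x=\frac12\sum_{i\in I_x}Z_i^2$. The Brownian
momentum process \cite{gkr,gkrv} has generator
\[
\mathcal M=\frac14\sum_{\{x,y\}}c(x,y)\sum_{i\in I_x,\,j\in I_y}X_{ij}^2,
\qquad X_{ij}=Z_i\partial_{Z_j}-Z_j\partial_{Z_i}.
\]
On functions of $z$ we have $X_{ij}f=Z_iZ_j(\partial_y-\partial_x)f$, and
$\mathcal M$ reduces to the BEP generator.

The process has the form $Z_t=O_tZ_0$, where $O_t$ is a random orthogonal
matrix independent of $Z_0$. Let the coordinates of $Z_0$ be independent
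centered Gaussians, with variance $\theta_x$ on $I_x$. Then the associated
$z_t$ is the BEP defined above. Given $O_t$, the vector $Z_t$ is centered
Gaussian with covariance $M$ satisfying $0\leq M\leq\tu$ as quadratic forms.

Tilting by $e^{s\cdot z}$ reweights $O_t$ and replaces $M$ by
$(M^{-1}-s)^{-1}\leq(1/\tu-s)^{-1}$. Here $s$ is viewed as a diagonal matrix,
and singular $M$ are covered by continuity. We record the consequence.
\begin{itemize}
\item[(G)] If $0<a_x\leq1/\tu-s_x$ for all $x$, then under
$\langle\cdot\rangle_{t,s}$ the vector $(\sqrt{a_x}\,Z_i)_{x\in S,\,i\in I_x}$
is a mixture of centered Gaussian vectors with covariance at most $1$.
\end{itemize}

We will also use the Poincar\'e inequality for even functions. If $Z$ is
centered Gaussian with covariance $Q$ and $g$ is a real or complex polynomial
with $g(-Z)=g(Z)$, then
\begin{equation}\label{even}
\E|g-\E g|^2\leq\tfrac12\,\E\big[\nabla\bar g\cdot Q\nabla g\big].
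\end{equation}
This holds because the Hermite expansion of $g$ has no term of degree one.

\begin{lemma}\label{gauss}
Let $Z$ be centered Gaussian with covariance $0\leq Q\leq1$, and let $x\neq y$.
\begin{enumerate}
\item[(a)] $\E z_xz_y\leq\alpha_x\alpha_y$.
\item[(b)] Let $\psi$ be a real polynomial in $z$ and put $g_{ij}=Z_iZ_j\psi$. Then
\[
\sum_{i\in I_x,\,j\in I_y}\E g_{ij}^2\leq\gamma\sum_{i\in I_x,\,j\in I_y}\E|\nabla g_{ij}|^2 .
\]
For $\psi=1$ this reads
$\E z_xz_y\leq\gamma\,(\alpha_y\E z_x+\alpha_x\E z_y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By continuity we may assume that $Q$ is invertible.

(a) Put $u=Q_{ii}$ and $v=Q_{jj}$. Since $Q\geq0$ and $1-Q\geq0$, the number
$Q_{ij}^2$ is at most $uv$ and at most $(1-u)(1-v)$. It is therefore at most
their geometric mean, and
\[
\E Z_i^2Z_j^2=uv+2Q_{ij}^2\leq\Big(\sqrt{uv}+\sqrt{(1-u)(1-v)}\Big)^2\leq1 .
\]
Sum over $i\in I_x$ and $j\in I_y$.

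(b) We first obtain the constant $1$. Write $Z=\zeta e+Z'$, where
$\zeta=Z_i/\sqrt{Q_{ii}}$ and $e$ is the $i$-th column of $Q$ divided by
$\sqrt{Q_{ii}}$. Then $\zeta$ is standard normal and independent of $Z'$, we
have $Z'_i=0$, and $|e|\leq1$ because $Q^2\leq Q$. For fixed $Z'$, the function
$g_{ij}$ has the form $\zeta w(\zeta)$ with $w$ a polynomial. Integration by
parts gives
\[
\E\big[((\zeta w)')^2\big]=\E[\zeta^2w^2]+\E[\zeta^2(w')^2]\geq\E[(\zeta w)^2].
\]
Hence $\E g_{ij}^2\leq\E(e\cdot\nabla g_{ij})^2\leq\E|\nabla g_{ij}|^2$.

Now let $m\geq2$. Choose $i\neq i'$ in $I_x$ and $j\neq j'$ in $I_y$, and let
$g$ be one of the two functions
\[
g_\pm=(Z_i+\mathrm iZ_{i'})(Z_j\pm\mathrm iZ_{j'})\,\psi .
\]
Let $K$ be the real antisymmetric matrix that generates the simultaneous
rotation of the planes $(i,i')$ and $(j,j')$, oriented so that
$KZ\cdot\nabla g=2\mathrm ig$. It satisfies $\sum_{k,l}K_{kl}^2=4$. Pass to an
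orthonormal basis in which $Q$ is diagonal, with eigenvalues $q_k\in(0,1]$, and
put $H_{kl}=\E\,\partial_k\partial_lg$. Gaussian integration by parts gives
\[
2\mathrm i\,\E g=\sum_{k,l}K_{kl}\,q_lH_{kl}=\frac12\sum_{k,l}K_{kl}(q_l-q_k)H_{kl}.
\]
We apply the Cauchy--Schwarz inequality, then the bound
$(q_k-q_l)^2\leq q_k(1-q_l)+q_l(1-q_k)$, and then Bessel's inequality
$\sum_lq_l|H_{kl}|^2\leq\E|\partial_kg|^2$. This yields
\[
4|\E g|^2\leq\sum_{k,l}(q_k-q_l)^2|H_{kl}|^2
\leq2\sum_{k,l}(1-q_k)q_l|H_{kl}|^2\leq2\sum_k(1-q_k)\E|\partial_kg|^2 .
\]
Since $g$ is even, \eqref{even} gives
$\E|g|^2-|\E g|^2\leq\frac12\sum_kq_k\E|\partial_kg|^2$. Together the two
bounds give $\E|g|^2\leq\frac12\E|\nabla g|^2$.

Finally,
$|g_+|^2+|g_-|^2=2(g_{ij}^2+g_{ij'}^2+g_{i'j}^2+g_{i'j'}^2)$, and the same
identity holds for the gradients. Summing over all choices of the two pairs
proves (b) with the constant $1/2$.
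\end{proof}

\section{Comparison of exponential moments}
\subsection{The comparison inequality}
Independent walkers with semigroup $P_t$, started from $\nu_\theta$, have
generating function $G_0(P_ts,\theta)$ at time $t$. We therefore study
\[
R_t(s,\theta)=\frac{G_t(s,\theta)}{G_0(P_ts,\theta)},
\]
which for $s\geq-1$ is the ratio
\[
\frac{\E^{SIP}_{\nu_\theta}\prod_x(1+s_x)^{\eta_t(x)}}
{\E^{IRW}_{\nu_\theta}\prod_x(1+s_x)^{\eta_t(x)}} .
\]
Integrating \eqref{grv} against $\nu_\theta$ gives $R_t\geq1$. For a constant
profile $v$, stationarity makes the ratio explicit:
\[
R_t(s,v)=\prod_x\Big(\frac{1-v\,P_ts(x)}{1-v\,s_x}\Big)^{\alpha_x}.
\]

\begin{theorem}\label{main}
For every profile $\theta$, every $s\in\mathcal D$ and every $t\geq0$,
\begin{equation}\label{mainineq}
1\ \leq\ R_t(s,\tl)\ \leq\ R_t(s,\theta)\ \leq\ R_t(s,\tu)^{\kappa}.
\end{equation}
\end{theorem}

No condition is imposed on the signs of the $s_x$. In the integer case the last
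two inequalities are equalities for constant $\theta$. The proof rests on a
bound for the two-point function that is valid under every tilt.

\begin{lemma}\label{pair}
For $x\neq y$, $s\in\mathcal D$ and $t\geq0$,
\[
\frac{\alpha_x\alpha_y\,\tl^2}{(1-\tl s_x)(1-\tl s_y)}\ \leq\ \langle z_xz_y\rangle_{t,s}
\ \leq\ \kappa\,\frac{\alpha_x\alpha_y\,\tu^2}{(1-\tu s_x)(1-\tu s_y)} .
\]
\end{lemma}
\begin{proof}
We have $\langle z_xz_y\rangle_{t,s}=\partial_{s_x}\partial_{s_y}G_t/G_t$. Both
factors on the right of \eqref{shift} have nonnegative derivatives
$\partial_{s_x}$, $\partial_{s_y}$ and $\partial_{s_x}\partial_{s_y}$. Keeping
only the term in which both derivatives fall on the first factor gives the
lower bound.

Put $a_x=1/\tu-s_x$. The upper bound states that
$a_xa_y\langle z_xz_y\rangle_{t,s}\leq\kappa\alpha_x\alpha_y$. In the integer
case this follows from (G) and Lemma \ref{gauss}(a).

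For general weights, note that the second factor in \eqref{refl} is
nonincreasing in every coordinate of $s$. Hence
$a_x\langle z_x\rangle_{t,s}\leq\alpha_x$ for all $s\in\mathcal D$. For the same
reason, if $s'=s+\epsilon a_y\delta_y$ with $0<\epsilon<1$, then
$G_t(s',\theta)\leq(1-\epsilon)^{-\alpha_y}G_t(s,\theta)$. Using
$w\leq e^{\epsilon w-1}/\epsilon$ with $w=a_yz_y$, and $s'_x=s_x$, we get
\[
a_xa_y\langle z_xz_y\rangle_{t,s}
\leq\frac{a_x\langle z_x\rangle_{t,s'}}{e\,\epsilon}\,\frac{G_t(s',\theta)}{G_t(s,\theta)}
\leq\frac{\alpha_x}{e\,\epsilon\,(1-\epsilon)^{\alpha_y}} .
\]
For $\epsilon=1/(1+\alpha_y)$ the right side equals
$\alpha_x\exp\int_{\alpha_y}^{\alpha_y+1}\log v\,dv$. By Jensen's inequality
this is at most $\alpha_x(\alpha_y+\frac12)\leq(1+1/m)\alpha_x\alpha_y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $h_\tau=P_{t-\tau}s\in\mathcal D$ in \eqref{interp}. The last sum there
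vanishes, so
\[
\log R_t(s,\theta)=\int_0^t\sum_{\{x,y\}}c(x,y)\big(h_\tau(x)-h_\tau(y)\big)^2
\langle z_xz_y\rangle_{\tau,h_\tau}\,d\tau\ \geq0 .
\]
For a constant profile $v$ the same formula holds with
\[
\langle z_xz_y\rangle_{\tau,h}=\frac{\alpha_x\alpha_yv^2}{(1-vh(x))(1-vh(y))}.
\]
Lemma \ref{pair} compares the integrand for $\theta$ with those for $v=\tl$ and
$v=\tu$.
\end{proof}

\subsection{Concentration}
\begin{corollary}\label{conc}
For all $t\geq0$ and all $w:S\to\R$ with $e^{w}<1+1/\tu$,
\begin{equation}\label{mgf}
\log\E\,e^{w\cdot(\eta_t-\E\eta_t)}\ \leq\ \kappa\,\log\int e^{w\cdot(\eta-\alpha\tu)}\,\nu_{\tu}(d\eta).
\end{equation}
Consequently, for nonzero $g:S\to\R$ and $r>0$,
\begin{equation}\label{bern}
\pee\big(|g\cdot(\eta_t-\E\eta_t)|\geq r\big)
\leq2\exp\Big(-\frac{r^2}{2\kappa V+2(1+\tu)\|g\|_\infty r}\Big),
\end{equation}
where $V=\tu(1+\tu)\sum_x\alpha_xg_x^2$ is the variance of $g\cdot\eta$ under
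$\nu_{\tu}$.
\end{corollary}
\begin{proof}
Put $s=e^w-1$, $h=P_ts$ and $\Lambda(v)=-\log(1-v)-v\geq0$. Then
$\Lambda(\theta_xh_x)\leq\Lambda(\tu h_x)$. Since $P_t$ is self-adjoint and
preserves constants,
\begin{align*}
\log G_0(h,\theta)&\leq\sum_x\alpha_x\big(s_xP_t\theta(x)+\Lambda(\tu h_x)\big),\\
\log R_t(s,\tu)&=\sum_x\alpha_x\big(\Lambda(\tu s_x)-\Lambda(\tu h_x)\big).
\end{align*}
We have $\E\eta_t=\alpha P_t\theta$ and $\kappa\geq1$. By Theorem \ref{main},
the left side of \eqref{mgf} is therefore at most
\[
\sum_x\alpha_x\big((s_x-w_x)P_t\theta(x)+\kappa\Lambda(\tu s_x)\big)
\leq\kappa\sum_x\alpha_x\big((s_x-w_x)\tu+\Lambda(\tu s_x)\big),
\]
where we used $s\geq w$. The last expression is the right side of \eqref{mgf}.

Under $\nu_{\tu}$, the $k$-th cumulant of $\eta_x$ is
\[
\alpha_x\sum_{j\geq1}j^{k-1}\Big(\frac{\tu}{1+\tu}\Big)^j\leq(k-1)!\,\alpha_x\tu(1+\tu)^{k-1}.
\]
So for $w=\epsilon g$ with $(1+\tu)\|g\|_\infty|\epsilon|<1$, the right side of
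\eqref{mgf} is at most
\[
\frac{\kappa V\epsilon^2}{2\big(1-(1+\tu)\|g\|_\infty|\epsilon|\big)} .
\]
Now \eqref{bern} follows from the exponential Chebyshev inequality.
\end{proof}

\subsection{Comparison with local stationary measures}
Assume that we are in the integer case and that $\tl>0$. Let $u_t$ solve
\begin{equation}\label{flow}
\dot u(x)=Au(x)-\gamma\sum_yc(x,y)\alpha_y\frac{(u(y)-u(x))^2}{u(y)},\qquad u_0=\theta .
\end{equation}
For $m=1$ the solution is the harmonic mean $u_t=1/P_t(1/\theta)$. For $m\geq2$
the equation becomes
\begin{equation}\label{sinh}
\partial_t\log u(x)=\sum_yc(x,y)\alpha_y\sinh\big(\log u(y)-\log u(x)\big).
\end{equation}
By the maximum principle, $u_t$ exists for all $t$ and stays in $[\tl,\tu]$.

\begin{theorem}\label{laplace}
In the integer case, for all $\sigma:S\to[0,\infty)$ and $t\geq0$,
\begin{equation}\label{sand}
\prod_x\big(1+\sigma_xP_t\theta(x)\big)^{-\alpha_x}\ \leq\ \E\,e^{-\sigma\cdot z_t}
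\ \leq\ \prod_x\big(1+\sigma_xu_t(x)\big)^{-\alpha_x}.
\end{equation}
The profile $P_t\theta$ cannot be lowered at any site. If $m\geq2$, the profile
$u_t$ cannot be raised at any site.
\end{theorem}

Taking for $\sigma$ the indicator of a set gives two-sided bounds on the
probability that $\eta_t$ has no particle in that set.

\begin{proof}
We may assume $\sigma\neq0$. By Lemma \ref{sym}, the middle term is
$G_t(-\theta,\sigma)$. The left inequality is then $R_t(-\theta,\sigma)\geq1$.

For the right inequality, apply \eqref{interp} to the process started from the
profile $\sigma$, with $h_\tau=-u_{t-\tau}$. Write $u=u_{t-\tau}$. Property (G)
applies with $a=u$, and Lemma \ref{gauss}(b) gives
\[
\langle z_xz_y\rangle\leq\gamma\Big(\frac{\alpha_y\langle z_x\rangle}{u(y)}
+\frac{\alpha_x\langle z_y\rangle}{u(x)}\Big).
\]
Since $Ah_\tau+\dot h_\tau=\dot u-Au$, equation \eqref{flow} shows that the
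right side of \eqref{interp} is nonpositive. Hence
$G_t(-\theta,\sigma)\leq G_0(-u_t,\sigma)$.

The two sides of the left inequality agree to first order at $\sigma=0$, so
$P_t\theta$ cannot be lowered. For a constant $\sigma$, the middle term equals
$\prod_x(1+\sigma\theta_x)^{-\alpha_x}$ by conservation of energy. Letting
$\sigma\to\infty$, we see that any profile $u'$ admissible on the right
satisfies $\prod_xu'(x)^{\alpha_x}\leq\prod_x\theta_x^{\alpha_x}$. The flow
\eqref{sinh} conserves $\sum_x\alpha_x\log u(x)$, so $u'\geq u_t$ forces
$u'=u_t$.
\end{proof}

\section{A variance inequality for arbitrary functions}
\begin{theorem}\label{poinc}
In the integer case, for all $t\geq0$, all polynomials $f$, and all
$F:\N^S\to\R$ of polynomial growth,
\begin{align}
\Var f(z_t)&\leq2\gamma\tu\;\E\sum_xz_t(x)\,\big(\partial_xf(z_t)\big)^2,\label{pbep}\\
\Var F(\eta_t)&\leq(1+2\gamma\tu)\;\E\sum_x\eta_t(x)\big(F(\eta_t)-F(\eta_t-\delta_x)\big)^2 .\label{psip}
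\end{align}
\end{theorem}

For $m\geq2$ the constants are $\tu$ and $1+\tu$. They are optimal, since
equality holds for constant $\theta$ and linear functions.

\begin{proof}
Let $f_\tau$ be the image of $f$ under the BEP semigroup at time $t-\tau$. It is
a polynomial in $z$, which we regard as an even polynomial in $Z$. Let
$\mu_\tau$ be the law of $Z_\tau$, and let $\nabla$ be the gradient in $Z$.
Because $X_{ij}$ generates rotations,
$X_{ij}(\nabla g\cdot\nabla g')=\nabla X_{ij}g\cdot\nabla g'+\nabla g\cdot\nabla X_{ij}g'$.
Using $\partial_\tau f_\tau=-\mathcal Mf_\tau$, we obtain
\begin{align*}
\frac d{d\tau}\,\mu_\tau(f_\tau^2)
&=\frac12\sum_{\{x,y\}}c(x,y)\sum_{i\in I_x,\,j\in I_y}\mu_\tau\big((X_{ij}f_\tau)^2\big),\\
\frac d{d\tau}\,\mu_\tau(|\nabla f_\tau|^2)
&=\frac12\sum_{\{x,y\}}c(x,y)\sum_{i\in I_x,\,j\in I_y}\mu_\tau\big(|\nabla X_{ij}f_\tau|^2\big).
\end{align*}
Here $X_{ij}f_\tau=Z_iZ_j\psi$ with $\psi=(\partial_y-\partial_x)f_\tau$, and
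$\mu_\tau$ is a mixture of centered Gaussians with covariance at most $\tu$.
Lemma \ref{gauss}(b), applied to $Z/\sqrt{\tu}$, therefore shows that
\[
\tau\mapsto\gamma\tu\,\mu_\tau(|\nabla f_\tau|^2)-\mu_\tau(f_\tau^2)
\]
is nondecreasing. The measure $\mu_0$ is Gaussian and $\gamma\geq1/2$, so by
\eqref{even} the value at $\tau=0$ is at least $-\mu_0(f_0)^2=-\mu_t(f)^2$.
Evaluating at $\tau=t$ and using $|\nabla f|^2=2\sum_xz_x(\partial_xf)^2$ gives
\eqref{pbep}.

Next let $F$ be a polynomial, and put $D_xF(\eta)=F(\eta+\delta_x)-F(\eta)$. Let
$\Pi_z$ be the product Poisson measure with means $z$. Then $f(z)=\Pi_z(F)$ is a
polynomial, and $\partial_xf=\Pi_z(D_xF)$. The Poincar\'e inequality for the
Poisson distribution states that
$\Var_{\Pi_z}F\leq\sum_xz_x\Pi_z((D_xF)^2)$. We decompose the variance by
conditioning on $z_t$, and apply \eqref{pbep} and Jensen's inequality, to get
\[
\Var F(\eta_t)\leq(1+2\gamma\tu)\,\E\sum_xz_t(x)\,\Pi_{z_t}\big((D_xF)^2\big).
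\]
Since $z_x\Pi_z(g)=\Pi_z(\eta_x\,g(\eta-\delta_x))$ for any $g$, this is
\eqref{psip}.

Finally, both sides of \eqref{psip} are continuous on $L^2(\pi)$, where
\[
\pi(\eta)=(1+|\eta|)\,\pee(\eta_t=\eta)+\sum_x(\eta_x+1)\,\pee(\eta_t=\eta+\delta_x).
\]
This measure has a finite exponential moment, so polynomials are dense in
$L^2(\pi)$.
\end{proof}

\section{Failure of Andjel's inequality for the SIP}
For the SEP, the probability that two disjoint sets are both fully occupied is
at most the product of the two probabilities \cite{andjel,bbl}. In view of
\eqref{grv}, one might expect the opposite inequality for the SIP.

\begin{theorem}\label{counter}
Consider the nearest neighbor $SIP(m)$ on $\Z$, with any $m>0$. There are a
profile $\theta$ supported on $\{-1,0\}$, an integer $\ell\geq1$ and a time
$t>0$ such that, starting from $\nu_\theta$,
\[
\pee\big(\eta_t\geq1\text{ on }\{-1,0,\ell\}\big)
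<\pee\big(\eta_t(-1)\geq1\big)\;\pee\big(\eta_t\geq1\text{ on }\{0,\ell\}\big).
\]
In particular, the law of $\eta_t$ is not positively associated.
\end{theorem}
\begin{proof}
Rescale time so that $c(x,x+1)=1$. Put $\alpha=m/2$, $\theta_{-1}=\rho$,
$\theta_0=v$ and $\nu=\nu_\theta$. Define
\[
g=I(\eta_{-1}\geq1),\qquad\phi=I(\eta_0\geq1),\qquad f=\phi\,I(\eta_\ell\geq1),
\]
and let $C(t)$ be the covariance of $f(\eta_t)$ and $g(\eta_t)$.

With $N$ particles the total jump rate is $O(N^2)$, and $N$ has all moments
under $\nu$. So for bounded $h$, the function $t\mapsto\E h(\eta_t)$ is smooth,
with derivatives $\nu(L^kh)$ at $t=0$. We expand each $L^k$ into words in the
single-edge generators, and write $L_*$ for the generator of the edge
$\{-1,0\}$.

The terms of $C(t)$ that do not contain $L_*$ cancel, because without this edge
the two half-lines are independent. A word applied to $f$ or to $fg$ has zero
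$\nu$-mean unless it contains the edges $\{0,1\},\dots,\{\ell-1,\ell\}$ in this
order. Hence $C(t)=O(t^{\ell+1})$. At order $t^{\ell+1}$, each of these $\ell$
edges occurs once and moves a particle to the right onto an empty site, at rate
$\alpha\eta_0$ for the first edge and $\alpha$ for the others. In a word of
length $\ell+1$, the letter $L_*$ comes either before the edge $\{0,1\}$ or in
one of the $\ell$ positions after it. With $Jh(\eta)=\eta_0\,h(\eta-\delta_0)$,
this gives
\[
C(t)=\frac{\alpha^\ell\,t^{\ell+1}}{(\ell+1)!}\,(\ell\,\Gamma+\Gamma')+O(t^{\ell+2}),
\]
where
\begin{align*}
\Gamma&=\nu\big(JL_*(\phi g)\big)-\nu(JL_*\phi)\,\nu(g)-\nu(J\phi)\,\nu(L_*g),\\
\Gamma'&=\nu\big(L_*J(\phi g)\big)-\nu(L_*J\phi)\,\nu(g)-\nu(J\phi)\,\nu(L_*g).
\end{align*}
Neither $\Gamma$ nor $\Gamma'$ depends on $\ell$. It thus suffices to make
$\Gamma<0$, and then to take $\ell$ large and $t$ small.

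We have $\nu(Jh)=\alpha v\,\mu(h)$, where $\mu$ is $\nu$ with the shape parameter
at site $0$ raised to $\alpha+1$. Put $\bar\phi=1-\phi$ and $\bar g=1-g$, and
let
\[
P=\nu(\bar g)=(1+\rho)^{-\alpha},\qquad Q=\mu(\bar\phi)=(1+v)^{-\alpha-1}.
\]
The function $\bar\phi\bar g$ depends only on $\eta_{-1}+\eta_0$, so
$L_*(\bar\phi\bar g)=0$. Therefore
\[
\frac\Gamma{\alpha v}=-P\,\mu(L_*\bar\phi)+(\nu-\mu)(L_*\bar g)-Q\,\nu(L_*\bar g).
\]
From $L_*\bar g=(\alpha+\eta_0)I(\eta_{-1}=1)-\alpha\eta_0I(\eta_{-1}=0)$ and the
analogous formula for $L_*\bar\phi$, we find
\begin{gather*}
\nu(L_*\bar g)=\frac{\alpha^2P(\rho-v)}{1+\rho},\qquad
(\nu-\mu)(L_*\bar g)=\frac{\alpha Pv}{1+\rho},\\
\mu(L_*\bar\phi)=\alpha Q\Big(\frac{(\alpha+1)v(1+\rho)}{1+v}-\alpha\rho\Big).
\end{gather*}
It follows that
\[
\lim_{\rho\to\infty}\frac{\Gamma}{\alpha^2vP\rho}=-Q\,\frac{v-\alpha}{1+v}.
\]
So $\Gamma<0$ when $v>\alpha$ and $\rho$ is large.
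\end{proof}

\section{The boundary driven SIP}
Let $S$ be finite and connected. At each site $x$ we add a reservoir that
creates particles at rate $\omega_x\rho_x(\alpha_x+\eta_x)$ and removes them at
rate $\omega_x(1+\rho_x)\eta_x$. Here $\omega_x,\rho_x\geq0$, and the $\omega_x$
are not all zero.

In the dual process, each particle at $x$ is absorbed at rate $\omega_x$ in an
extra site $x^*$. The stationary measure $\mu$ is characterized by
\begin{equation}\label{abs}
\int D(\xi,\eta)\,\mu(d\eta)=\hat\E_\xi\prod_x\rho_x^{\,\xi_\infty(x^*)},
\end{equation}
see \cite{grv}, Section 8, for the chain and \cite{frs} for general graphs. For
$p>0$, let $H_p(x)$ be the expectation of $\rho_y^{\,p}$, where $y^*$ is the
site at which a single dual particle started from $x$ is absorbed.

\begin{proposition}\label{ness}
Put $\tu=\max\{\rho_x:\omega_x>0\}$ and assume $\tu>0$. Then \eqref{mgf} and
\eqref{bern}, and in the integer case also \eqref{psip}, hold with $\eta_t$
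replaced by a sample from $\mu$. If $\alpha_x=m/2$ for all $x$, then with
$q=1+n/m$
\begin{equation}\label{nesscor}
\prod_{i=1}^nH_1(x_i)\ \leq\ \int D\Big(\sum_{i=1}^n\delta_{x_i},\eta\Big)\mu(d\eta)
\ \leq\ \prod_{i=1}^nH_q(x_i)^{1/q}.
\end{equation}
\end{proposition}

The left inequality in \eqref{nesscor} is the one of \cite{grv,frs}.

\begin{proof}
For each $x$ with $\omega_x>0$, add $x^*$ to the graph as an ordinary site, with
a large integer weight $k$ and with $c(x,x^*)=\omega_x/k$. This changes neither
$\kappa$ nor $\gamma$. Start the closed system from the profile equal to
$\rho_x$ at $x^*$ and to $0$ on $S$.

As $k\to\infty$, the jump rates of the dual process with finitely many
particles converge to those of the absorbed process. Let first $k\to\infty$ and
then $t\to\infty$. By \eqref{dual} and \eqref{abs}, all moments of $\eta_t$
restricted to $S$ converge to those of $\mu$. The bound $\tu^{\,|\xi|}$ shows
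that these moments determine $\mu$, so we also have convergence in law.

For $w$ supported on $S$, the right side of \eqref{mgf} does not depend on $k$
or $t$. So \eqref{mgf} passes to the limit by Fatou's lemma, and \eqref{bern}
follows from it. Inequality \eqref{psip} passes to the limit for polynomials
and extends by density as before.

For \eqref{nesscor}, repeat the proof of Theorem \ref{npart} for the absorbed
process, with $\lambda(x^*)=\rho_x$ and $\lambda=0$ on $S$. The edges inside $S$
contribute \eqref{edge} as before. An absorbing edge contributes
$\omega_x(p-1)\xi_xB_p(r_{xx^*})$, which vanishes for $p=1$ and is nonnegative
for $p=q$. Now let $t\to\infty$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Corollary \ref{conc} and \eqref{psip} also hold for the $SIP(m)$ on
$\Z^d$, for bounded profiles and local functions. Restrict $c$ to increasing
finite boxes. The moments \eqref{dual} converge because the dual jump rates are
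bounded, and one concludes as above.
\item We do not know whether Theorem \ref{main} holds with $\kappa=1$ for
non-integer $m$, nor whether Theorems \ref{laplace} and \ref{poinc} extend to
such $m$.
\item Theorem \ref{counter} concerns occupied sets. It leaves open whether the
events that two disjoint sets are empty are positively correlated.
\end{enumerate}
\end{remark}

\end{document}
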